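# The sharp lifespan for three-dimensional quasilinear wave systems with solution-dependent nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider systems of quasilinear wave equations in three space dimensions whose nonlinearity depends on the solution but contains no quadratic term $u^Ju^K$. We prove that solutions with compactly supported data of size $\varepsilon$ exist up to time $\exp(c/\varepsilon)$. This is optimal. It improves the bound $\exp(c/\varepsilon^{1/3})$ of Metcalfe and Rhoads and determines the sharp power, which they left open. The result allows multiple speeds and holds both in $\mathbb R^3$ and outside a star-shaped obstacle.

## 1. Introduction

Let $\mathcal K\subset\{x\in\mathbb R^3:|x|<1\}$ be either empty, or a compact set with smooth boundary that contains the origin in its interior and is star-shaped with respect to it. Put $\mathcal D=\mathbb R^3\setminus\mathcal K$, $\partial=(\partial_t,\nabla)$ and $\Box_c=\partial_t^2-c^2\Delta$. Given speeds $c_1,\dots,c_M>0$, not necessarily distinct, consider

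$$
\begin{cases}
\Box_{c_I}u^I=A^I(u,\partial u)+B^{IJ,\alpha\beta}(u,\partial u)\,\partial_\alpha\partial_\beta u^J\quad\text{in }\mathbb R_+\times\mathcal D,\quad 1\le I\le M,\\
u|_{\partial\mathcal K}=0,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1),
\end{cases}\tag{1.1}
$$

with summation over $J,\alpha,\beta$. The functions $A$ and $B$ are smooth, $A$ vanishes to second order at the origin, and

$$
A(u,0)=O(|u|^3),\qquad B(0,0)=0,\qquad B^{IJ,\alpha\beta}=B^{JI,\alpha\beta}=B^{IJ,\beta\alpha}.\tag{1.2}
$$

No null condition or divergence structure is assumed.

### Previous results

When $A$ and $B$ do not depend on $u$, the lifespan is at least $\exp(c/\varepsilon)$. This is due to John and Klainerman [7], to Klainerman and Sideris [10] for multiple speeds, and to Keel, Smith and Sogge [9] outside star-shaped obstacles.

For general dependence on $u$, without the first condition in (1.2), the bound is $c/\varepsilon^2$. See Lindblad [13], and Du–Zhou [2] and Helms–Metcalfe [3] for obstacles.

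Under (1.2), Lindblad [13] obtained $\exp(c/\varepsilon)$ for *scalar* equations in $\mathbb R^3$. His proof uses $u\,\partial u=\frac12\partial(u^2)$, which has no analogue for $u^J\partial u^K$. For single-speed systems in $\mathbb R^3$, Metcalfe and Rhoads [16] proved the bound $\exp(c/\varepsilon^{1/3})$. They remarked that their proof adapts to star-shaped obstacles and that "it is not clear what the sharp power is." For multiple speeds, special systems have been studied, notably Ohta's blow-up example [20]; see [11] and its references.

### The result

**Theorem 1.** *Assume (1.2) and fix $R\ge2$. There are $c_*,\varepsilon_0,C>0$ with the following property. Let $u_0,u_1\in C^\infty(\overline{\mathcal D};\mathbb R^M)$ vanish for $|x|\ge R$, satisfy the compatibility conditions to infinite order, and obey*
$$\|u_0\|_{H^{16}}+\|u_1\|_{H^{15}}\le\varepsilon\le\varepsilon_0 .$$
*Then (1.1) has a unique smooth solution for $0\le t\le\exp(c_*/\varepsilon)$, and $|u|+|\partial u|\le C\varepsilon/(1+t)$ there.*

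The compatibility conditions say that all the functions $\partial_t^ku(0,\cdot)$, computed from the equation, vanish on $\partial\mathcal K$.

Theorem 1 is new already for single-speed semilinear systems in $\mathbb R^3$. To my knowledge it is also the first almost global result for general multiple-speed systems satisfying (1.2), and with an obstacle it is new even for scalar equations.

**Sharpness.** John's example [6] shows that the bound is optimal for every $\mathcal K$. Take $\Box_1u=(\partial_tu)^2$ with data $(0,\varepsilon g(r))$, where $r=|x|$, $0\le g\in C_c^\infty(2,4)$ and $g(3)=1$. In $\{r\ge t+1\}$ the solution is radial and unaffected by $\mathcal K$. There $p_\pm=(\partial_t\pm\partial_r)(ru)$ satisfy
$$(\partial_t\mp\partial_r)p_\pm=(p_++p_-)^2/(4r),$$
so $p_\pm\ge0$. Along $r=t+3$ we get $p_-'\ge p_-^2/(4(t+3))$ with $p_-(0)=3\varepsilon$. Hence the lifespan is at most $3\exp(4/(3\varepsilon))$.

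### Method

In four dimensions, Metcalfe and Morgan [15] found a substitute for the divergence structure. They trade the derivative in $u^J\partial u^K$ for extra decay, using the scaling field and a lemma from [19]. We use the same idea, but in three dimensions it is borderline. A derivative is worth a factor $1/\sigma$, where $\sigma$ is the distance to the light cones and the time axis, and $\int dr/\sigma\approx\log t$. The only logarithm we can afford is already spent on $\int dt/t$.

Three devices remove the loss.

1. We use a lifespan-dependent weight $W\approx\min(\sigma^2,\sigma\log T)$, for which $\int dr/W\lesssim1$.
2. At top order we use a dual norm in which $W$ may be replaced by a corresponding weight on low frequencies. Trading a derivative for decay in this norm restores $W$ without loss, at the price of one vector field.
3. An $\dot H^{1/2}$ restriction estimate on non-characteristic cones handles interactions between different speeds.

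### Notation

Write $x=r\omega$ with $\omega\in\mathbb S^2$, $\langle s\rangle=(1+s^2)^{1/2}$ and $|D|=\sqrt{-\Delta}$. The norm $\|\cdot\|$ is that of $L^2_x$, and $\|\cdot\|_\omega$ is that of $L^2(\mathbb S^2)$ at fixed $t,r$. Norms $L^pL^2$ are taken over $0\le t\le T$.

The fields $Z$ are $\partial_\alpha$, $\Omega_{ij}=x_i\partial_j-x_j\partial_i$ and $S=t\partial_t+r\partial_r$. We write $Z^\mu$ for a product of $|\mu|$ of them, and $Z^{\le k}$ for the collection of all products of length at most $k$. Recall that $[\Box_c,S]=2\Box_c$, that the other fields commute with $\Box_c$, and that $[Z,\partial]$ and $[Z,\nabla]$ are constant combinations of $\partial$ and $\nabla$ respectively.

Throughout, $T>0$ and $L\ge1$ satisfy
$$\log(2+T)\le L,\qquad\text{so that}\qquad\int_0^T\langle t\rangle^{-1}dt\lesssim L .$$
**Implicit constants never depend on $T$, $L$, $\varepsilon$, or the bootstrap parameter $\delta$.**

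## 2. The weight and the dual norm

Let
$$f(s)=1+\int_0^{|s|}\min(s',L)\,ds'.$$
Then $f$ is even and $C^1$, and $f'$ is concave on $[0,\infty)$ with $f'(0)=0$. Moreover
$$
\frac1{f(s)}\approx\frac1{\langle s\rangle^2}+\frac1{L\langle s\rangle},\qquad
\langle s\rangle\lesssim f(s)\lesssim L\langle s\rangle,\qquad
\int_{|s|\le C(2+T)}\frac{ds}{f(s)}\lesssim_C1.\tag{2.1}
$$

Set $c_0=0$ and
$$\sigma=1+\min_{0\le K\le M}|r-c_Kt|,\qquad W=f(\sigma),$$
$$\rho(t)=R+2+2t\max_Ic_I,\qquad\mathcal B_t=\{r\le2\rho(t)\}.$$
The function $\sigma$ is 1-Lipschitz in $x$, and $\sigma\le1+r\lesssim\langle t\rangle$ on $\mathcal B_t$.

Let $\mathfrak m=(|D|^2+L^{-1}|D|)^{1/2}$. At each fixed time $t$ define
$$
[\varphi]^2=\|\mathfrak m\varphi\|^2+\int_{\mathcal B_t}\frac{|\varphi|^2}{W}\,dx,\qquad
\|g\|_*=\sup\Big\{\Big|\int g\varphi\,dx\Big|:\ \varphi\in H^1(\mathbb R^3),\ [\varphi]\le1\Big\}.
$$
Directly from the definition,
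$$
\|g\|_*\le\|\mathfrak m^{-1}g\|,\qquad\|\partial_jg\|_*\le\|g\|,\qquad
\|g\|_*\le\|W^{1/2}g\|\ \text{ if }\operatorname{supp}g\subset\mathcal B_t.\tag{2.2}
$$
We will use the formula
$$\||D|^{1/2}\varphi\|^2=C\iint\frac{|\varphi(x)-\varphi(y)|^2}{|x-y|^4}\,dx\,dy.\tag{2.3}$$

**Lemma 2.** *Let $g\in L^2$ be supported in $\{2\le r\le\rho(t)\}$. Let $a$ be Lipschitz with $|a|+\sigma|\nabla a|\le1$ on $\{1\le r\le2\rho(t)\}$. Then $\|ag\|_*\lesssim\|g\|_*$.*

*Proof.* After multiplying $a$ by a cutoff with gradient $O(1/r)$, we may assume it is supported in $\{1\le r\le2\rho(t)\}$. It suffices to show $[a\varphi]\lesssim[\varphi]$. The weighted term is clear, and $\|\nabla(a\varphi)\|\lesssim[\varphi]$ because $\sigma^{-2}\lesssim W^{-1}$.

In (2.3) for $a\varphi$ we may by symmetry assume $x\in\mathcal B_t$. We have
$$|a\varphi(x)-a\varphi(y)|\lesssim|\varphi(x)-\varphi(y)|+\min\big(1,|x-y|/\sigma(x)\big)|\varphi(x)|.$$
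Integrating in $y$ gives
$$L^{-1}\||D|^{1/2}(a\varphi)\|^2\lesssim L^{-1}\||D|^{1/2}\varphi\|^2+\int_{\mathcal B_t}\frac{|\varphi|^2}{L\sigma}\,dx\lesssim[\varphi]^2.\qquad\square$$

**Lemma 3.** *For $g\in C_c^\infty(\mathbb R^3)$,*
$$\|W^{1/2}g\|\lesssim\|g\|_*+\|\sigma\nabla g\|_* .$$

*Proof.* We first claim that
$$[\varphi]\lesssim\|W^{-1/2}\varphi\|+\|W^{-1/2}\sigma\nabla\varphi\|.\tag{2.4}$$
By (2.1), it suffices to bound (2.3) by $\int(\sigma^{-1}|\varphi|^2+\sigma|\nabla\varphi|^2)$.

If $|x-y|>\sigma(x)/2$, then also $|x-y|>\sigma(y)/3$. Such pairs contribute $O(\int\sigma^{-1}|\varphi|^2)$. For $|z|\le\sigma(x)/2$, use
$$|\varphi(x+z)-\varphi(x)|^2\le|z|^2\int_0^1|\nabla\varphi(x+sz)|^2ds$$
and $|z|\le\sigma(x+sz)$. These pairs contribute $O(\int\sigma|\nabla\varphi|^2)$. This proves (2.4).

Let $k$ be the vector field $x/(4\pi|x|^3)$ multiplied by a smooth cutoff that equals 1 near 0 and is supported in $|x|\le1/2$. The Dirac mass equals $k^0+\operatorname{div}k$, where $k^0$ is smooth and supported in $|x|\le1/2$. Both $k$ and $k^0$ have Fourier transform $O(\langle\xi\rangle^{-1})$.

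For $s\in\{1,2,4,\dots\}$ put $k_s=s^{-3}k(\cdot/s)$, $k^0_s=s^{-3}k^0(\cdot/s)$ and $\psi_s=Wg\,\mathbf 1_{\{s\le\sigma<2s\}}$. Then $\psi_s=k^0_s*\psi_s+s\operatorname{div}(k_s*\psi_s)$, so
$$\|W^{1/2}g\|^2=\int g\,\varphi_0-\int\sigma\nabla g\cdot\varphi_1,\qquad
\varphi_0=\sum_sk^0_s*\psi_s,\quad\varphi_1=\sum_s\frac s\sigma\,k_s*\psi_s .$$
Each summand $\varphi$ is supported in $\{s/2\le\sigma\le5s/2\}$ and satisfies $\|\varphi\|+s\|\nabla\varphi\|\lesssim\|\psi_s\|$. These sets have bounded overlap, and $W\approx f(s)$ on them. Thus (2.4) gives $[\varphi_0]+[\varphi_1]\lesssim\|W^{1/2}g\|$, and the lemma follows. $\square$

The factor $\sigma$ needed in Lemma 3 comes from trading a derivative for decay. Since the trade takes place in a dual norm, we need it as an identity. The algebra is that of Klainerman and Sideris [10].

**Lemma 4.** *Let $c\in\{c_1,\dots,c_M\}$. For $t\ge0$ and $r\ge1$, componentwise,*
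$$\sigma\,\nabla\partial v=\sum_{|\mu|\le1}m_\mu\cdot\partial Z^\mu v+m\,r\,\Box_cv,\tag{2.5}$$
*where the coefficients are independent of $v$ and each satisfies $|m|+\sigma|\nabla m|\lesssim1$.*

*Proof.* Call an expression *admissible* if it has the form of the right side of (2.5). Polynomials in $\omega$, $r/(ct+r)$ and $t/(ct+r)$ are allowed as coefficients, since their gradients are $O(1/r)$. Hence the following are admissible:
$$
\begin{aligned}
e_1&=tv_{tt}+rv_{tr}=\partial_tSv-v_t,\\
e_2&=tv_{tr}+rv_{rr}=\partial_rSv-v_r,\\
e_3&=r(v_{tt}-c^2v_{rr})=r\Box_cv+2c^2v_r+c^2r^{-1}\textstyle\sum_{i<j}\Omega_{ij}^2v .
\end{aligned}
$$
Direct computation gives
$$r(c^2t^2-r^2)v_{rr}=rte_1-r^2e_2-t^2e_3,\qquad r(c^2t^2-r^2)v_{tr}=c^2rte_2-r^2e_1+rte_3 .$$
Divide by $(ct+r)^2$ and put $q=r(ct-r)/(ct+r)$. Then $qv_{rr}$ and $qv_{tr}$ are admissible. Since $\partial_j=\omega_j\partial_r+r^{-1}\sum_i\omega_i\Omega_{ij}$, so is $q\nabla\partial v$. Trivially, so is $\nabla\partial v$.

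Finally, $|q|\ge\frac13\min(r,|ct-r|)$, so $\sigma\lesssim\langle q\rangle$. Also $|\nabla q|\lesssim1$. Therefore both fractions in
$$\sigma=\frac{\sigma}{1+q^2}+\frac{\sigma q}{1+q^2}\,q$$
are allowed coefficients. $\square$

## 3. Linear estimates in Minkowski space

### 3.1. Sources near the light cone

The next proof uses a multiplier of fractional Morawetz type (compare [14], [12]) together with Alinhac's ghost weight [1].

**Lemma 5.** *Let $c\in\{c_1,\dots,c_M\}$, and let $\Box_cw=F$ with zero Cauchy data, where $F\in L^2L^2$ and $\operatorname{supp}F(t)\subset\mathcal B_t$. Then, for $t\le T$,*
$$\|f(r-ct)^{1/2}\partial w(t)\|+\sup_rr\|w(t)\|_\omega\lesssim\sqrt L\,\|\langle t\rangle^{1/2}f(r-ct)^{1/2}F\|_{L^2L^2}.$$

*Proof.* Note that $\operatorname{supp}w(t)\subset\mathcal B_t$. By density we take $F$ smooth, and by rescaling time we take $c=1$. Put $\phi=rw$, $\partial_\pm=\partial_t\pm\partial_r$, $f_\pm=f(t\pm r)$, and
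$$G=r^{-2}\|\nabla_\omega\phi\|_\omega^2,\qquad P_\pm=f_\pm\|\partial_\pm\phi\|_\omega^2+f_\mp G .$$
Multiply $\partial_+\partial_-\phi-r^{-2}\Delta_\omega\phi=rF$ by $2(f_+\partial_+\phi+f_-\partial_-\phi)$ and integrate over $\mathbb S^2$. This gives
$$\partial_-P_++\partial_+P_-+\frac{2\Gamma}{r}G=2\int_{\mathbb S^2}rF\,(f_+\partial_+\phi+f_-\partial_-\phi)\,d\omega,\tag{3.1}$$
where
$$\Gamma=f(t+r)-f(t-r)-r\big(f'(t+r)+f'(t-r)\big).$$

We have $\Gamma\ge0$. For $r\le t$ this is the trapezoid inequality for the concave function $f'$. For $r>t$, the same inequality on $[r-t,r+t]$ gives
$$\Gamma\ge(r+t)f'(r-t)-(r-t)f'(r+t),$$
which is nonnegative because $f'(s)/s$ is nonincreasing.

On the support of $w$ we have $|t-r|\le s_1:=C(2+T)$. Multiply (3.1) by $1+\int_{t-r}^{s_1}ds/f(s)$, which is $\approx1$ there by (2.1), and integrate. There is no flux through $r=0$, since $P_+=P_-$ there. For
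$$\mathcal M^2=\sup_t\int(P_++P_-)\,dr+\iint\frac{P_+}{f_-}\,dr\,dt,$$
the Cauchy–Schwarz inequality gives
$$\mathcal M\lesssim\|f_+^{1/2}f_-^{1/2}F\|_{L^2L^2}+\|f_-^{1/2}F\|_{L^1L^2}\lesssim\sqrt L\,\|\langle t\rangle^{1/2}f_-^{1/2}F\|_{L^2L^2}.$$
The last step uses $f_+\lesssim L\langle t\rangle$.

Since $f_-\le f_+$, the function $y(r)=f_-^{1/2}\|\phi_r\|_\omega$ satisfies $\|y\|_{L^2(dr)}\lesssim\mathcal M$. By (2.1), $\|\phi\|_\omega\le\int f_-^{-1/2}y\,dr\lesssim\mathcal M$.

The time and angular derivatives of $w$ are controlled by $P_\pm$. As $rw_r=\phi_r-\phi/r$, it remains to bound $\int f_-\|\phi\|_\omega^2r^{-2}dr$ by $C\mathcal M^2$. We use the monotonicity of $f_-$ on each side of $r=t$.

- For $r\le t+1$, we have $f_-^{1/2}\|\phi\|_\omega\lesssim\int_0^ry$, and Hardy's inequality applies.
- For $r\ge t+1$, we have $f_-^{1/2}\|\phi\|_\omega\le\int_r^\infty y\lesssim\langle t\rangle^{1/2}\mathcal M$, while $\int_{t+1}^\infty r^{-2}dr=(1+t)^{-1}$. $\square$

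### 3.2. Free waves on other cones

**Lemma 6.** *Let $U=e^{\pm ict|D|}g$ on $\mathbb R^{1+3}$. Then*
$$\sup_x\int|U(t,x)|^2dt\lesssim\|g\|_{\dot H^1}^2,\qquad\iint\frac{|U|^2}{r^2}\,dx\,dt\lesssim\|g\|_{\dot H^{1/2}}^2.\tag{3.2}$$
*If $\kappa>0$ and $\kappa\ne c$, then*
$$\sup_{t_0\in\mathbb R}\int_{\mathbb R^3}\big|U(t_0+r/\kappa,x)\big|^2\,\frac{dx}{r}\lesssim_\kappa\|g\|_{\dot H^{1/2}}^2.\tag{3.3}$$

*Proof.* The bounds (3.2) are known (see [5], [4]) and follow from Plancherel's theorem in $t$. For the first, one then applies Cauchy–Schwarz on the spheres $|\xi|=\lambda$. For the second, one uses the rescaled dual of the trace inequality $\|v\|_{L^2(\mathbb S^2)}\le\|\nabla v\|$ in the variable $\xi$.

For (3.3), take $c=1$, the sign $+$, and $t_0=0$. By density and orthogonality, assume that $\hat g\in C_c^\infty(\mathbb R^3\setminus0)$ is a radial function times a normalized spherical harmonic $Y_\ell$ of degree $\ell$. We need a bound uniform in $\ell$.

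We have $rU=\phi(t,r)Y_\ell(\omega)$, where $\phi_{tt}-\phi_{rr}+\nu r^{-2}\phi=0$ and $\nu=\ell(\ell+1)$. Set
$$e=|\phi_t|^2+|\phi_r|^2,\qquad V=\nu r^{-2}|\phi|^2,\qquad p=2\operatorname{Re}(\phi_t\bar\phi_r).$$
Then $|p|\le e$ and
$$\partial_t(e+V)=\partial_rp,\qquad\partial_tp=\partial_r(e-V)-2V/r .$$
The energy $\mathcal E=\int(e+V)\,dr=2\|g\|_{\dot H^1}^2$ is conserved, and for $k\ge0$,
$$\frac d{dt}\int_{kt}^\infty\big(p-k(e+V)\big)dr=\Big[(k^2-1)e+(k^2+1)V\Big]_{r=kt}-\int_{kt}^\infty\frac{2V}r\,dr.\tag{3.4}$$
Since $V(t,0)=0$, the case $k=0$ gives $\iint V r^{-1}dr\,dt\lesssim\mathcal E$.

Let $k$ range over a compact interval $\Lambda$ around $\kappa$ that avoids 0 and 1. Define
$$\mathcal I(k)=\int_0^\infty e(t,kt)\,dt,\qquad\mathcal J(k)=\int_0^\infty|\phi(t,kt)|^2\,\frac{dt}{t^2}.$$
These are smooth in $k$, since $U$ decays rapidly away from the light cone. We have
$$\int_\Lambda\nu\mathcal J\,dk\lesssim\mathcal E,\qquad\mathcal I\lesssim\mathcal E+\nu\mathcal J,\qquad|\mathcal J'|\le2\sqrt{\mathcal I\mathcal J}.$$
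These follow respectively from the bound on $\iint V/r$, from (3.4), and from Cauchy–Schwarz.

In particular $\int_\Lambda\mathcal I\,dk\lesssim\mathcal E$. For $\ell\ge1$, therefore,
$$\sup_\Lambda\mathcal J\lesssim\int_\Lambda(\mathcal J+|\mathcal J'|)\,dk\lesssim\nu^{-1/2}\mathcal E .$$
For $\ell=0$, Hardy's inequality for $t\mapsto\phi(t,kt)$ gives $\mathcal J\lesssim\mathcal I\lesssim\mathcal E$. In all cases
$$\mathcal J(\kappa)\lesssim(1+\ell)^{-1}\mathcal E,\qquad\mathcal I(\kappa)\lesssim(1+\ell)\,\mathcal E .$$
Apply the second bound with $|D|^{-1}g$ in place of $g$. We obtain
$$\int|U(r/\kappa,x)|^2\frac{dx}{r^2}\lesssim\frac{\|g\|_{\dot H^1}^2}{1+\ell},\qquad\int|U(r/\kappa,x)|^2dx\lesssim(1+\ell)\|g\|^2 .$$
These are bounds for one linear operator, acting on the radial part of $\hat g$, between weighted $L^2$ spaces. Stein–Weiss interpolation at the midpoint cancels the factors $1+\ell$ and gives (3.3). $\square$

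### 3.3. The main linear estimate

**Proposition 7.** *Let $c\in\{c_1,\dots,c_M\}$. Let $w$ be smooth on $[0,T]\times\mathbb R^3$, supported in $\{r\le\rho(t)\}$, with zero Cauchy data. Suppose $\Box_cw=F_1+F_2+F_3$, where $F_i\in L^2L^2$ and $F_3=0$ for $r>R+1$. Then*
$$\sup_t\|\partial w\|_*+\sup_{t,r}r\|w\|_\omega\lesssim\|\nabla w\|_{L^\infty L^2}+\mathcal N,$$
*where*
$$\mathcal N=L\sup_t\langle t\rangle\|F_1\|_*+\sqrt L\,\|rF_2\|_{L^2L^2}+\|F_3\|_{L^2L^2}.$$

*Proof.* For $\varphi\in L^2([0,T];H^1)$,
$$\Big|\iint F_1\varphi\Big|\le\frac{\mathcal N}{L}\int_0^T\frac{[\varphi]}{\langle t\rangle}\,dt\lesssim\frac{\mathcal N}{\sqrt L}\Big(\int_0^T\frac{[\varphi]^2}{\langle t\rangle}\,dt\Big)^{1/2}.$$
By the Hahn–Banach and Riesz theorems, $F_1=\mathfrak mG+H$, where $\operatorname{supp}H(t)\subset\mathcal B_t$ and
$$\|\langle t\rangle^{1/2}G\|_{L^2L^2}+\|\langle t\rangle^{1/2}W^{1/2}H\|_{L^2L^2}\lesssim\mathcal N/\sqrt L.\tag{3.5}$$
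Split $H=\sum_{K=0}^MH_K$ into pieces living on disjoint sets, with $\sigma=1+|r-c_Kt|$ wherever $H_K\neq0$.

Let $w^\flat$ solve $\Box_cw^\flat=\sum_{c_K=c}H_K$ with zero data. Since $W\lesssim f(r-ct)$, Lemma 5 and (2.2) give
$$\|\partial w^\flat\|_*+\|\partial w^\flat\|+\sup_rr\|w^\flat\|_\omega\lesssim\mathcal N.\tag{3.6}$$

For $w^\sharp=w-w^\flat$ we claim that
$$\|\mathfrak m^{-1}\partial w^\sharp(t)\|\lesssim\mathcal N.\tag{3.7}$$
By Duhamel's formula, it suffices to bound $\|\mathfrak m^{-1}\int_0^te^{\pm ics|D|}F(s)\,ds\|$ for each remaining source $F$.

- For $F=\mathfrak mG$, use $\|G\|_{L^1L^2}\lesssim\mathcal N$.
- For $F=F_3$, use $\mathfrak m^{-1}\le|D|^{-1}$ and the dual of the first bound in (3.2).
- For $F=F_2+H_0$, use $\mathfrak m^{-1}\le\sqrt L\,|D|^{-1/2}$ and the dual of the second bound in (3.2). Here $\|rH_0\|_{L^2L^2}\lesssim\mathcal N/\sqrt L$, because $r^2\lesssim\langle t\rangle W$ wherever $H_0\ne0$.
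- For $F=H_K$ with $c_K\notin\{0,c\}$, substitute $t_0=t-r/c_K$. Then (3.3) and (2.1) give
$$\int_0^T\!\!\int_{\mathcal B_t}\frac{|U|^2\,dx\,dt}{r\,f(r-c_Kt)}\lesssim\|g\|^2_{\dot H^{1/2}}\int_{|t_0|\lesssim2+T}\frac{dt_0}{f(c_Kt_0)}\lesssim\|g\|_{\dot H^{1/2}}^2 .$$
Wherever $H_K\neq0$ we have $r f(r-c_Kt)\lesssim\langle t\rangle W$. Duality, (3.5) and $\mathfrak m^{-1}\le\sqrt L\,|D|^{-1/2}$ finish this case.

This proves (3.7), and hence $\|\partial w^\sharp\|_*\lesssim\mathcal N$.

Finally, let $w_\lambda$, $\lambda\in2^{\mathbb Z}$, be the Littlewood–Paley pieces of $w^\sharp(t)$. The elementary bound $r^2\|v\|_\omega^2\le2\|v\|\|\nabla v\|$ and Bernstein's inequality give
$$r\|w_\lambda\|_\omega\lesssim\min(1,r\lambda)\,\lambda^{1/2}\|w_\lambda\| .$$
The sum over $\lambda>1$ is $\lesssim\|\nabla w^\sharp\|\lesssim\|\nabla w\|+\mathcal N$. For $\lambda\le1$ we have
$$\lambda^{1/2}\|w_\lambda\|\lesssim(\lambda+L^{-1})^{1/2}\|\mathfrak m^{-1}\nabla w_\lambda\|.$$
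Also, for $r\le\rho(t)$,
$$\sum_{\lambda\le1}\min(1,r\lambda)^2(\lambda+L^{-1})\lesssim1+L^{-1}\log(2+r)\lesssim1 .$$
Cauchy–Schwarz, (3.7) and (3.6) complete the proof. $\square$

## 4. Proof of Theorem 1

For a smooth solution on $[0,T]$ define
$$\Theta(T)=\sup_{t\le T}\Big(\langle t\rangle\big\||Z^{\le9}u|+\sigma|\partial Z^{\le9}u|\big\|_{L^\infty}+\|W^{1/2}\partial Z^{\le11}u\|+\|\partial Z^{\le15}u\|\Big).$$

**Proposition 8.** *There are $\delta_0,C_0>0$, independent of $T$ and $L$, such that if $\varepsilon\le\delta_0$, $\Theta(T)\le\delta$ and $\delta L\le\delta_0$, then $\Theta(T)\le C_0\varepsilon$.*

We first deduce the theorem. By the standard local theory (see [8, §9] and [9, §10]) and finite speed of propagation, there is a unique local smooth solution, and it continues as long as $\Theta$ stays small. The equation and Sobolev's inequality give
$$\sum_{|\alpha|\le16}\|\partial^\alpha u(0)\|\lesssim\varepsilon.\tag{4.1}$$
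After enlarging $C_0$, we therefore have $\Theta(0)\le C_0\varepsilon$. Take $\delta=2C_0\varepsilon$ and $L=\delta_0/\delta$. By continuity and Proposition 8, the solution exists with $\Theta\le C_0\varepsilon$ up to time $e^L-2$. This proves Theorem 1 with $c_*=\delta_0/(4C_0)$.

It remains to prove Proposition 8. Since $B(u,\partial u)$ is small, $u$ is supported in $\{r\le\rho(t)\}$. Let
$$\mathcal L(R')=(L^2\cap L^\infty)\big([0,T];L^2(\mathcal D\cap\{r<R'\})\big).$$
Fix a smooth radial function $\zeta$ with $\zeta=0$ for $r\le R$ and $\zeta=1$ for $r\ge R+1$. We will estimate the finite quantities
$$
\begin{aligned}
E&=\|\partial Z^{\le15}u\|_{L^\infty L^2}+\|(Z^{\le15}u,\partial Z^{\le15}u)\|_{\mathcal L(R+2)},\\
X&=\sup_t\sum_{|\mu|\le15}\|\zeta\,\partial Z^\mu u\|_*,\qquad\quad Y=\sup_{t,r}\,r\|\zeta Z^{\le15}u\|_\omega .
\end{aligned}
$$

### Step 0. The commuted equation

Solve (1.1) for $\partial_t^2u$. By (1.2) and Taylor's formula, $\Box_{c_I}u^I$ is a finite sum of terms $G(u,\partial u)\,v_1\cdots v_k$ with $G$ smooth and $k\ge2$. Each $v_i$ is a component of $u$, $\partial u$ or $\nabla\partial u$, and $k\ge3$ if no factor is differentiated.

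For $|\mu|\le15$, the expression $\Box_{c_I}Z^\mu u^I$ has the same form, with $u$ replaced by $Z^{\nu_i}u$ in $v_i$ and $\sum|\nu_i|\le|\mu|$. Single out a factor with the largest $|\nu_i|$. The others have $|\nu_i|\le7$, so they are components of $Z^{\le9}u$. Hence, schematically,
$$\Box_{c_I}Z^\mu u^I=\sum_{|\nu|\le|\mu|}\big(a\,\partial Z^\nu u+a'\,\nabla\partial Z^\nu u+b\,Z^\nu u\big).\tag{4.2}$$
On $\mathcal B_t\cap\mathcal D$ the coefficients satisfy
$$|(a,a')|+\sigma|\nabla(a,a')|\lesssim\frac\delta{\langle t\rangle},\qquad|b|\lesssim|\partial Z^{\le9}u|+\frac{\delta^2}{\langle t\rangle^2}\lesssim\frac\delta{\langle t\rangle\sigma}.\tag{4.3}$$

### Step 1. The energy estimate

We show that
$$E\lesssim\mathcal R:=\varepsilon+\delta L(E+Y).\tag{4.4}$$
The argument follows Metcalfe and Sogge [18]. Put
$$\mathcal Q=\delta\langle t\rangle^{-1}\big(|\partial Z^{\le15}u|+\sigma^{-1}|Z^{\le15}u|\big).$$
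Since $\int\sigma^{-2}dr\lesssim1$, we have $\|\mathcal Q(t)\|\lesssim\delta\langle t\rangle^{-1}(E+Y)$. Thus $\|\mathcal Q\|_{L^pL^2}\lesssim\mathcal R$ for $1\le p\le\infty$.

Let $h=B(u,\partial u)$ and $(\mathcal Pv)^I=\Box_{c_I}v^I-h^{IJ,\alpha\beta}\partial_\alpha\partial_\beta v^J$. We use the following local energy estimate from [17] and [18, §2]. If $h$ is symmetric and uniformly small, and $v$ is smooth and vanishes on $\partial\mathcal K$ and for large $r$, then
$$
\begin{aligned}
&\|\partial v\|_{L^\infty L^2}^2+\|\langle r\rangle^{-1}\partial v\|_{L^2L^2}^2+\|\langle r\rangle^{-2}v\|_{L^2L^2}^2\\
&\qquad\lesssim\|\partial v(0)\|^2+\int_0^T\!\!\int_{\mathcal D}\Big(|\mathcal Pv|+\big(|\partial h|+\tfrac{|h|}{\langle r\rangle}\big)|\partial v|\Big)\Big(|\partial v|+\tfrac{|v|}{\langle r\rangle}\Big)dx\,dt .
\end{aligned}
$$
It comes from the multiplier $C\partial_tv+(1+r)^{-1}(r\partial_rv+v)$. Star-shapedness gives the boundary term a favorable sign, and is used nowhere else.

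In our case $|h|+|\partial h|\lesssim\delta/\langle t\rangle$. By Hardy's inequality, the terms containing $h$ can be absorbed when $\delta L$ is small. So if $\mathcal Pv=F+G$ with $G$ supported in $r\le2$, then
$$\|\partial v\|_{L^\infty L^2}+\|(v,\partial v)\|_{\mathcal L(R')}\lesssim_{R'}\|\partial v(0)\|+\|F\|_{L^1L^2}+\|G\|_{L^2L^2}.\tag{4.5}$$

Define $\tilde Z$ by multiplying the spatial part of $Z$ by a fixed smooth function that vanishes for $r\le1$ and equals 1 for $r\ge2$. These fields preserve the Dirichlet condition. The commutator $[\Box_c,\tilde Z]$ is $0$ or $2\Box_c$, plus a spatial operator of order at most two with time-independent coefficients supported in $r\le2$.

Apply $\tilde Z^\mu$, $|\mu|\le15$, to the right side of (1.1) and expand as in Step 0. Every term other than $h\,\partial^2\tilde Z^\mu u$ is $O(\mathcal Q)$. Therefore
$$\mathcal P\tilde Z^\mu u=O(\mathcal Q)+G_\mu,$$
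where $G_\mu$ collects the compactly supported linear commutators. Set $\Lambda_{-1}=0$ and, for $0\le j\le15$,
$$\Lambda_j(R')=\sum_{i\le j}\ \sum_{|\alpha|\le16-i}\|\partial^\alpha(t\partial_t)^iu\|_{\mathcal L(R')}.$$
In general $\|G_\mu\|_{L^2L^2}\lesssim\Lambda_{15}(2)$. If $\tilde Z^\mu=\partial_t^k\tilde S^j$, then each commutator removes one $\tilde S$, so $\|G_\mu\|_{L^2L^2}\lesssim\Lambda_{j-1}(2)$.

We prove by induction on $j$ that $\Lambda_j(R')\lesssim_{R'}\mathcal R$ for all $R'\geq2$. Let $v_k=\partial_t^k(t\partial_t)^ju$. Apply (4.5) and (4.1) to $\partial_t^k\tilde S^ju$ with $k+j\le15$. This function differs from $v_k$ by terms with fewer factors $t\partial_t$. The induction hypothesis therefore gives
$$\|\nabla^mv_k\|_{\mathcal L(R')}\lesssim_{R'}\mathcal R\qquad(m+k+j\le16)\tag{4.6}$$
for $m=0,1$. For $m\ge2$, use the identity
$$c_I^2\Delta v_k^I=\partial_t^{k+2}(t\partial_t-2)^ju^I-\partial_t^k(t\partial_t)^j\Box_{c_I}u^I$$
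and the Dirichlet elliptic estimate
$$\|v_k\|_{H^m(r<R')}\lesssim\|\Delta v_k\|_{H^{m-2}(r<R'+1)}+\|v_k\|_{L^2(r<R'+1)} .$$
The nonlinear terms that occur are $O(\mathcal Q)$, so (4.6) follows by induction on $m$. This completes the induction on $j$.

Now apply (4.5) to every $\tilde Z^\mu u$ with $|\mu|\le15$. The differences $Z^\mu u-\tilde Z^\mu u$ and their first derivatives are controlled by $\Lambda_{15}(2)$. This proves (4.4).

### Step 2. The solution itself at top order

Let $|\mu|\le15$ and $w=\zeta Z^\mu u^I$. This function is defined on $[0,T]\times\mathbb R^3$ and has zero Cauchy data. Put $\eta=\frac12\min_Ic_I$, so that $\sigma=1+r$ for $r\le\eta t$.

Write $\Box_{c_I}w=F_1+F_2+F_3$, where
$$F_3=-c_I^2[\Delta,\zeta]Z^\mu u,\qquad F_2=\mathbf 1_{\{r\le\eta t\}}\,\zeta\sum_\nu b\,Z^\nu u,\qquad F_1=\zeta\,\Box_{c_I}Z^\mu u^I-F_2 .$$
Clearly $\|F_3\|_{L^2L^2}+\|\nabla w\|_{L^\infty L^2}\lesssim E$. We claim that
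$$\langle t\rangle\|F_1\|_*+\langle t\rangle^{1/2}\|rF_2\|\lesssim\delta(E+X+Y).\tag{4.7}$$

For $F_2$, (4.3) gives
$$\|rF_2\|\lesssim\delta\langle t\rangle^{-1}\|\zeta Z^{\le15}u\|\lesssim\delta\langle t\rangle^{-1/2}Y.$$

For the terms of $F_1$ containing $a$ and $a'$, Lemma 2 and (2.2) give
$$\|a\,\zeta\partial Z^\nu u\|_*\lesssim\frac{\delta X}{\langle t\rangle},\qquad
\|a'\zeta\nabla\partial Z^\nu u\|_*\lesssim\frac\delta{\langle t\rangle}\big\|\nabla(\zeta\partial Z^\nu u)-(\nabla\zeta)\partial Z^\nu u\big\|_*\lesssim\frac{\delta E}{\langle t\rangle}.$$
In particular, the quasilinear term loses no derivative.

The terms of $F_1$ containing $b$ are supported where $r\approx\langle t\rangle$. By (2.2), (4.3) and Sobolev's inequality on $\mathbb S^2$, the square of their dual norm is at most a constant times
$$Y^2\int_{r\approx\langle t\rangle}W\sup_\omega|b|^2\,dr\lesssim\frac{Y^2}{\langle t\rangle^2}\Big(\|W^{1/2}\partial Z^{\le11}u\|^2+\delta^4L\Big)\lesssim\frac{\delta^2Y^2}{\langle t\rangle^2}.$$
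This proves (4.7).

Since $\|(\nabla\zeta)Z^\mu u\|_*\lesssim E$, Proposition 7 now gives
$$X+Y\lesssim E+\delta L(E+X+Y).$$
Combining this with (4.4) and taking $\delta_0$ small, we obtain
$$E+X+Y\lesssim\varepsilon.\tag{4.8}$$
Sobolev's inequality, on spheres and on $\mathcal D\cap\{r<R+2\}$, then yields
$$|Z^{\le13}u|\lesssim\varepsilon/\langle r\rangle.\tag{4.9}$$

### Step 3. Trading a derivative for decay

Let $|\mu|\le14$, $v=Z^\mu u^I$ and $g=\zeta\partial v$. By Lemma 4,
$$\sigma\nabla g=\sigma(\nabla\zeta)\partial v+\sum_{|\nu|\le1}m_\nu\cdot\zeta\partial Z^\nu v+m\,r\,(F_1+F_2).$$
Lemma 2 applies to the multipliers $m_\nu$ and $mr/\langle t\rangle$. For $F_2$ we use (2.2) and $W\lesssim L\langle t\rangle$. With (4.7) and (4.8), this gives
$$\|\sigma\nabla g\|_*\lesssim E+X+\langle t\rangle\|F_1\|_*+\sqrt{L\langle t\rangle}\,\|rF_2\|\lesssim\varepsilon .$$
Also $\|g\|_*\le X$. Lemma 3, together with the bound on $E$ for $r\le R+1$, therefore gives
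$$\|W^{1/2}\partial Z^{\le14}u\|\lesssim\varepsilon.\tag{4.10}$$
Thus the second and third terms of $\Theta$ are $O(\varepsilon)$.

We turn to pointwise bounds. For $k\le13$, (2.5), (4.2) and (4.3) imply
$$\sigma|\nabla\partial Z^{\le k}u|\lesssim|\partial Z^{\le k+1}u|+\delta\sigma^{-1}|Z^{\le k}u|.\tag{4.11}$$
For $r\le1$ this is trivial. Since $\sigma\lesssim W$ and $\int_0^{\rho(t)}dr/\sigma\lesssim L$, it follows from (4.9)–(4.11) that
$$\|\sigma^{1/2}\partial Z^{\le13}u\|+\|\sigma^{3/2}\nabla\partial Z^{\le13}u\|\lesssim\varepsilon+\delta\sqrt L\,\varepsilon\lesssim\varepsilon .$$
For $r\ge1$, integrating $\partial_r(r^2\sigma^2\|\psi\|_\omega^2)$ over $(r,\infty)$ gives
$$r\sigma\|\psi\|_\omega\lesssim\|\sigma^{1/2}\psi\|+\|\sigma^{3/2}\nabla\psi\|.$$
Apply this to $\psi=\partial Z^{\le13}u$ and use Sobolev's inequality on $\mathbb S^2$; for $r\le1$ use (4.9). This gives the first bound below, and the other two then follow from (4.11) and (4.2):
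$$
|\partial Z^{\le11}u|\lesssim\frac\varepsilon{\langle r\rangle\sigma},\qquad
|\nabla\partial Z^{\le10}u|\lesssim\frac\varepsilon{\langle r\rangle\sigma^2},\qquad
|\Box_{c_I}Z^{\le10}u^I|\lesssim\frac{\delta\varepsilon}{\langle t\rangle\langle r\rangle\sigma}.\tag{4.12}
$$
By (4.9) and (4.12), the first term of $\Theta$ is $O(\varepsilon)$ wherever $r\ge\eta t/2$ or $\eta t\le8$.

### Step 4. Time decay in the interior

Fix $t$ with $\eta t\ge8$, and work in $\mathcal D\cap\{r\le\eta t\}$, where $\sigma=1+r$. It remains to prove
$$|Z^{\le9}u|+\langle r\rangle|\partial Z^{\le9}u|\lesssim\varepsilon/t\qquad(r\le\eta t/2).\tag{4.13}$$

Using $t\partial_t=S-x\cdot\nabla$ with (4.9) and (4.12), we obtain successively
$$
|\partial_tZ^{\le11}u|\lesssim\frac\varepsilon{t\langle r\rangle},\qquad
|\nabla\partial_tZ^{\le10}u|\lesssim\frac\varepsilon{t\langle r\rangle^2},\qquad
|\partial_t^2Z^{\le10}u|\lesssim\frac\varepsilon{t^2\langle r\rangle}.\tag{4.14}
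$$
Together with the last bound in (4.12), this gives
$$|\Delta Z^{\le10}u|\lesssim\frac\varepsilon t\Big(\frac1{t\langle r\rangle}+\frac\delta{\langle r\rangle^2}\Big).\tag{4.15}$$

We have $\Delta\langle r\rangle\ge\langle r\rangle^{-1}$ and $\Delta\log\langle r\rangle\ge\langle r\rangle^{-2}$. Hence, for $|\mu|\le10$ and large $C$, the functions
$$\pm Z^\mu u^I+C\varepsilon t^{-1}\big(\langle r\rangle/t+\delta\log\langle r\rangle\big)$$
are subharmonic. Here $\delta\log\langle r\rangle\lesssim\delta L\le1$. The maximum principle, with (4.9) on $r=\eta t$, yields
$$\sup_{r\le\eta t}|Z^\mu u|\lesssim\frac\varepsilon t+\sup_{\partial\mathcal K}|Z^\mu u|.\tag{4.16}$$
Boundary terms are absent, here and below, if $\mathcal K=\emptyset$.

We claim that
$$\|S^ju(t)\|_{C^{11-j,1/2}(\overline{\mathcal D}\cap\{r\le2\})}\lesssim\varepsilon/t,\qquad0\le j\le9,\tag{4.17}$$
and argue by induction on $j$. On $\partial\mathcal K$ we have $(S-x\cdot\nabla)^ju=(t\partial_t)^ju=0$. So there $S^ju$ is a linear combination of the functions $(x\cdot\nabla)^{j-i}S^iu$ with $i<j$. By the induction hypothesis, its boundary values are $O(\varepsilon/t)$ in $C^{11-j,1/2}(\partial\mathcal K)$.

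Then (4.16) gives $|S^ju|\lesssim\varepsilon/t$. By (4.15), $\Delta S^ju$ is $O(\varepsilon/t)$ in $C^{10-j}(\overline{\mathcal D}\cap\{r\le3\})$. The Schauder estimate now proves (4.17).

For $r\le2$ and $|\mu|\le9$, both $Z^\mu u$ and $\nabla Z^\mu u$ are combinations, with bounded coefficients, of terms $\partial_t^k\nabla^mS^ju$ with $k+m+j\le10$ and $j\le9$. These are $O(\varepsilon/t)$, by (4.14) if $k\ge1$ and by (4.17) if $k=0$. This proves (4.13) for $r\le2$. By (4.16), it also shows that $|Z^{\le9}u|\lesssim\varepsilon/t$ for all $r\le\eta t$.

Finally, let $2\le r\le\eta t/2$, and let $\mathcal O$ be the ball with center $x$ and radius $r/2$. The interior gradient estimate and (4.15) give
$$|\nabla Z^{\le9}u(t,x)|\lesssim r^{-1}\sup_{\mathcal O}|Z^{\le9}u|+r\sup_{\mathcal O}|\Delta Z^{\le9}u|\lesssim\frac\varepsilon{tr}.$$
The time derivative is bounded in (4.14). This proves (4.13), and with it Proposition 8 and Theorem 1. $\blacksquare$

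## References

1. S. Alinhac, *The null condition for quasilinear wave equations in two space dimensions I*, Invent. Math. 145 (2001).
2. Y. Du and Y. Zhou, *The lifespan for nonlinear wave equation outside of star-shaped obstacle in three space dimensions*, Comm. PDE 33 (2008).
3. J. Helms and J. Metcalfe, *The lifespan for 3-dimensional quasilinear wave equations in exterior domains*, Forum Math. 26 (2014); arXiv:1204.4689.
4. K. Hidano, J. Metcalfe, H. Smith, C. Sogge and Y. Zhou, *On abstract Strichartz estimates and the Strauss conjecture for nontrapping obstacles*, Trans. Amer. Math. Soc. 362 (2010).
5. T. Hoshiro, *On weighted $L^2$ estimates of solutions to wave equations*, J. Anal. Math. 72 (1997).
6. F. John, *Blow-up for quasilinear wave equations in three space dimensions*, Comm. Pure Appl. Math. 34 (1981).
7. F. John and S. Klainerman, *Almost global existence to nonlinear wave equations in three space dimensions*, Comm. Pure Appl. Math. 37 (1984).
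8. M. Keel, H. Smith and C. Sogge, *Global existence for a quasilinear wave equation outside of star-shaped domains*, J. Funct. Anal. 189 (2002).
9. M. Keel, H. Smith and C. Sogge, *Almost global existence for quasilinear wave equations in three space dimensions*, J. Amer. Math. Soc. 17 (2004).
10. S. Klainerman and T. Sideris, *On almost global existence for nonrelativistic wave equations in 3D*, Comm. Pure Appl. Math. 49 (1996).
11. M. Koonce and J. Metcalfe, *The sharp lifespan for a system of multiple speed wave equations: radial case*, arXiv:2501.18806.
12. N.-A. Lai, *Weighted $L^2$–$L^2$ estimate for wave equation and its applications*, arXiv:1807.05109.
13. H. Lindblad, *On the lifespan of solutions of nonlinear wave equations with small initial data*, Comm. Pure Appl. Math. 43 (1990).
14. H. Lindblad and J. Sterbenz, *Global stability for charged-scalar fields on Minkowski space*, Int. Math. Res. Pap. (2006).
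15. J. Metcalfe and K. Morgan, *Global existence for systems of quasilinear wave equations in (1+4)-dimensions*, J. Differential Equations 268 (2020); arXiv:1812.11956.
16. J. Metcalfe and T. Rhoads, *Long-time existence for systems of quasilinear wave equations*, La Matematica 2 (2023), 37–84; arXiv:2203.08599.
17. J. Metcalfe and C. Sogge, *Long-time existence of quasilinear wave equations exterior to star-shaped obstacles via energy methods*, SIAM J. Math. Anal. 38 (2006).
18. J. Metcalfe and C. Sogge, *Global existence of null-form wave equations in exterior domains*, Math. Z. 256 (2007); arXiv:math/0611489.
19. J. Metcalfe, D. Tataru and M. Tohaneanu, *Price's law on nonstationary space-times*, Adv. Math. 230 (2012).
20. M. Ohta, *Counterexample to global existence for systems of nonlinear wave equations with different propagation speeds*, Funkcial. Ekvac. 46 (2003).
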